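\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\xib}{{\boldsymbol\xi}}
\newcommand{\etab}{{\boldsymbol\eta}}
\newcommand{\Gw}{\mathcal{G}_\omega}
\newcommand{\Dw}{\mathcal{D}_\omega}
\newcommand{\Lw}{\mathcal{L}_\omega}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\gameq}{\gamma_{\mathrm{eq}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hc}{\mathsf{c}}
\newcommand{\re}{\operatorname{Re}}

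\title[Well-posedness in weighted nonlocal vector calculus]{A sharp well-posedness theory for weighted nonlocal vector calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted nonlocal Laplacian is the composition of a nonlocal divergence and a nonlocal gradient. D'Elia, Gulian, Olson and Karniadakis rewrote it formally as an unweighted Laplacian, proved that its Dirichlet problem is well-posed if the resulting equivalence kernel has one sign, and asked which kernels give well-posed problems. We answer this question for translation invariant kernels in $\R^n$.
(1) For a radial weight $\omega$ with $r^n\omega(r)$ nonincreasing, the equivalence kernel is a convolution of two positive measures in $\R^{n+2}$. This settles their conjecture on tempered weights: the lower bound is true, the upper bound is false, and we find the correct order.
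(2) With no assumption of sign, isotropy or regularity, the problem is well-posed if and only if the symbol of the gradient stays away from zero at infinity.
(3) For $1\le p\le\infty$ and radial weights with $r^b\omega(r)$ nonincreasing near zero, we give explicit necessary and sufficient conditions on $\omega$ for the $L^p$ Poincar\'e inequality and for compact embedding. These criteria are valid exactly when $b>0$ and $b\ge(n-1)\max\{1/p,1-1/p\}$.

\medskip
\noindent{\it MSC 2020}: Primary 35R11; Secondary 42B15, 46E35, 26B12

\smallskip
\noindent{\it Key Words and Phrases}: nonlocal vector calculus; equivalence kernel; Poincar\'e inequality; tempered fractional operators
\end{abstract}

\maketitle

\section{Introduction}

A nonlocal gradient replaces a derivative by a weighted integral of differences. Operators of this kind appear in peridynamic models of solids, in particle methods for fluids and in models of anomalous transport. They belong to the weighted vector calculus of Ref.~\cite{DGLZ} and include the fractional gradient of Ref.~\cite{SS}. A basic question about any such model is whether its Dirichlet problem is well-posed. For an unweighted energy, which integrates squared differences, it is enough that the kernel be nonnegative and nonzero. In a weighted energy the differences are integrated before they are squared. They can therefore cancel, and a larger weight can give a smaller energy.

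D'Elia, Gulian, Olson and Karniadakis \cite{DGOK} approached this question by writing the weighted Laplacian, formally, as an unweighted one with an \emph{equivalence kernel} $\gameq$ (their Theorem 4.1). They deduced well-posedness when $\gameq$ does not change sign (their Theorem 5.3) and verified this hypothesis for power-law weights. They left open the sign of $\gameq$ for other weights, a conjectured two-sided bound for tempered fractional weights (their Conjecture 4.1), and the characterization of the kernels that give well-posed problems (their Remark 5.1).

Several works bear on these questions. Ref.~\cite{DGMS} made the equivalence rigorous for certain classes of kernels and examined truncated and tempered fractional examples; it computed the truncated kernel for $n=1$ and studied its sign. Ref.~\cite{BGR} connects the weighted Laplacian with integro-differential elliptic operators. The link between stability and the singularity of the weight was found in Ref.~\cite{DT}. Poincar\'e inequalities were proved for smoothly truncated fractional weights in Ref.~\cite{BCM}, and for half-ball gradients, whose kernels are not antisymmetric, in Refs.~\cite{HT,LD}.

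The closest result to ours is due to Bellido, Mora-Corral and Sch\"onberger \cite{BMS}. For a radial weight $\omega$ and $1<p<\infty$, they prove the $L^p$ Poincar\'e inequality if $\liminf_{r\to0}r^n\omega(r)>0$, and compact embedding if $r^n\omega(r)\to\infty$, with a partial converse for $p=2$. They assume that $r^{n-1}\omega(r)$ is nonincreasing and satisfies a doubling condition. For $p\ne2$ they also assume that it is smooth, with bounds on all its derivatives. The recent Refs.~\cite{GS,HKM} work with hypotheses of the same type.

We remove the smoothness and doubling hypotheses, find the weakest admissible exponent in the monotonicity hypothesis, and obtain conditions that are both necessary and sufficient. They are stated in terms of
\begin{equation}\label{eq:Lambda}
\Lambda(r)=\frac1r\int_0^r t^n\omega(t)\,dt .
\end{equation}

The paper is organized as follows. Section \ref{sec:prelim} introduces the operators and two technical lemmas. In Section \ref{sec:kernel} we prove that $\gameq\ge0$ whenever $r^n\omega(r)$ is nonincreasing, prove a converse up to constants, and settle the tempered conjecture. In Section \ref{sec:general} we characterize well-posedness for translation invariant kernels in terms of the symbol. Section \ref{sec:radial} contains the main result, Theorem \ref{thm:main}. Suppose that $r^b\omega(r)$ is nonincreasing near zero, where $b>0$ and $b\ge(n-1)\max\{1/p,1-1/p\}$. Then the $L^p$ Poincar\'e inequality is equivalent to
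\[
\liminf_{r\to0}\Lambda(r)>0\quad(1<p<\infty),\qquad\qquad
\int_0^1\frac{dr}{r\Lambda(r)}<\infty\quad(p=1,\infty).
\]
Theorem \ref{thm:sharp} shows that this is false for every other $b$. Section \ref{sec:comparison} compares these results with earlier ones and states their limits. The longer technical proofs are in the appendices.

\section{Preliminaries on weighted operators}\label{sec:prelim}

This section fixes the notation and collects the tools used later. Throughout, $n\ge1$ and $\Omega\subset\R^n$ is an arbitrary nonempty bounded open set. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The Fourier transform is $\hat u(\xib)=\int u(\xb)e^{-i\xb\cdot\xib}d\xb$, and $A(D)$ is the operator with symbol $A$. A function of $k>0$ is identified with a radial symbol through $k=|\xib|$.

We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
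\[
\varphi(k)=\chi(k)-\chi(2k),\qquad \varphi_j(k)=\varphi(2^{-j}k),\qquad \hat\phi_K(\xib)=\chi(|\xib|/K).
\]

\subsection{Weighted and unweighted operators}
We assume that the product of the interaction kernel and the weight in Ref.~\cite{DGOK} has the form $\etab(\yb-\xb)$. We call $\etab:\R^n\to\R^n$ \emph{admissible} if it is odd and
\[
\int_{\R^n}\min\{1,|\zb|\}\,|\etab(\zb)|\,d\zb<\infty .
\]
The horizon may be finite or infinite. The weighted gradient and divergence are
\[
\Gw u(\xb)=\int(u(\xb+\zb)-u(\xb))\,\etab(\zb)\,d\zb,\qquad
\Dw\vb(\xb)=\int(\vb(\xb+\zb)-\vb(\xb))\cdot\etab(\zb)\,d\zb,
\]
and the weighted Laplacian is $\Lw=\Dw\Gw$. The first two operators map $W^{1,p}$ to $L^p$ for $1\le p\le\infty$ and are negative adjoints of each other. By duality, $\Gw u$ is a tempered distribution for every $u\in L^p$. For Schwartz functions $\phi$ we have $\phi*\Gw u=\Gw(\phi*u)=(\Gw\phi)*u$. The symbols of $\Gw$ and $\Lw$ are $i\mb$ and $-|\mb|^2$, where $\mb$ is the continuous function
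\[
\mb(\xib)=\int\sin(\xib\cdot\zb)\,\etab(\zb)\,d\zb .
\]

By a \emph{L\'evy kernel} we mean an even function $\gamma\ge0$ with $\int\min\{1,|\zb|^2\}\gamma\,d\zb<\infty$. Its unweighted Laplacian $\mcL u(\xb)=2\,\mathrm{p.v.}\!\int(u(\xb+\zb)-u(\xb))\gamma(\zb)\,d\zb$ has symbol $-\psi$, where
\begin{equation}\label{eq:psi}
\psi(\xib)=2\int(1-\cos(\xib\cdot\zb))\,\gamma(\zb)\,d\zb .
\end{equation}
With the principal value made explicit, the equivalence kernel of \cite[Corollary 4.1]{DGOK} is
\begin{equation}\label{eq:gameq}
2\gameq(\xb)=\lim_{\varepsilon\to0}\int\etab_\varepsilon(\zb)\cdot\etab_\varepsilon(\xb-\zb)\,d\zb,
\qquad \etab_\varepsilon=\etab\,\one_{\{|\zb|>\varepsilon\}}.
\end{equation}

\subsection{The weighted Dirichlet problem}
For $1\le p\le\infty$ let
\[
V^p(\Omega)=\{u\in L^p(\R^n):\ u=0\text{ a.e.\ outside }\Omega,\ \Gw u\in L^p\}.
\]
This is a Banach space with the norm $\|u\|_p+\|\Gw u\|_p$. Given $f\in L^2(\Omega)$, the volume-constrained problem is to find $u\in V^2(\Omega)$ such that
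\begin{equation}\label{eq:weak}
\int_{\R^n}\Gw u\cdot\Gw v\,d\xb=\int_\Omega fv\,d\xb\qquad\text{for all }v\in V^2(\Omega).
\end{equation}
It is \emph{well-posed} if for every $f$ it has a unique solution, which depends continuously on $f$. We also study the two properties
\begin{itemize}
\item[$(P_p)$] there is $C$ such that $\|u\|_p\le C\|\Gw u\|_p$ for all $u\in V^p(\Omega)$;
\item[$(C_p)$] the embedding $V^p(\Omega)\subset L^p$ is compact.
\end{itemize}
Since $\etab$ is real, neither property changes if complex-valued functions are allowed.

\subsection{Radial weights}
A \emph{radial weight} is a function $\omega\ge0$ on $(0,\infty)$ such that $\etab(\zb)=\omega(|\zb|)\zb/|\zb|$ is admissible. We write $w(r)=r^n\omega(r)$, so that $\Lambda(r)$ is the mean of $w$ over $(0,r)$. The fractional gradient of order $s$ corresponds to $w(r)=r^{-s}$.

Let $\sigma_d(t)=\int_{S^{d-1}}\cos(t\theta_1)\,d\theta=(2\pi)^{d/2}t^{1-d/2}J_{d/2-1}(t)$. The identity $(t^{-\nu}J_\nu)'=-t^{-\nu}J_{\nu+1}$ gives
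\begin{equation}\label{eq:Phi}
\Phi(t):=\int_{S^{n-1}}\theta_1\sin(t\theta_1)\,d\theta=-\sigma_n'(t)=\frac{t}{2\pi}\,\sigma_{n+2}(t).
\end{equation}
This relation between the dimensions $n$ and $n+2$ is classical; see Ref.~\cite{GT}, and Ref.~\cite{KR} for its use with L\'evy processes. By rotation invariance, $\mb(\xib)=m(|\xib|)\xib/|\xib|$ with
\begin{equation}\label{eq:m}
m(k)=\int_0^\infty\Phi(kr)\,w(r)\,\frac{dr}r=\frac k{2\pi}\int_0^\infty\sigma_{n+2}(kr)\,w(r)\,dr .
\end{equation}
The function $m$ is smooth if $\omega$ has bounded support. Since $|\Phi(t)|\lesssim\min\{1,t\}$, Fubini's theorem and the Fourier transform of the Gaussian in $\R^{n+2}$ give, for $\rho>0$,
\begin{equation}\label{eq:gauss}
\frac{\rho^{n+1}}{(2\pi)^{n/2}}\int_0^\infty m(k)e^{-k^2\rho^2/2}k^n\,dk
=\frac1\rho\int_0^\infty w(r)e^{-r^2/(2\rho^2)}dr
=\int_0^\infty\Lambda(t\rho)\,t^2e^{-t^2/2}dt .
\end{equation}

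The next lemma describes the symbol of a truncated power. It is proved in Appendix \ref{app:bessel}. Part (i) rests on the classical monotonicity of the arches of Bessel functions, which goes back to Sturm and Makai \cite{Makai}.

\begin{lemma}\label{lem:bessel}
Let $b<n$, $a=n-b$, $\beta=b-\frac{n-1}2$ and $\Psi(t)=\int_0^t\Phi(u)u^{a-1}du$.
\begin{itemize}
\item[(i)] If $\beta\ge0$ and $b>0$, then $\Psi(t)\asymp\min\{t,1\}^{a+1}$ for $t>0$.
\item[(ii)] There are a constant $\Psi_\infty$ and a smooth function $S$ such that
\[
\Psi(t)=\Psi_\infty+t^{-\beta}\re\big(e^{it}S(t)\big),\qquad |S^{(j)}(t)|\le C_jt^{-j}\qquad(t\ge1,\ j\ge0),
\]
and $S(t)$ has a limit $S_\infty\neq0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\subsection{Fourier multipliers}
Let $\Ha$ be the real Hardy space. Its norm is equivalent both to $\|u\|_1+\sum_j\|\mathcal R_ju\|_1$, where $\mathcal R_j$ are the Riesz transforms, and to the atomic norm \cite{Stein}. Let $M_p$ be the Banach algebra of Fourier multipliers of $L^p(\R^n)$ if $1<p<\infty$, and of $\Ha$ if $p=1$ or $p=\infty$. Its norm is invariant under dilations. For $A\in C^\infty(0,\infty)$ and $\kappa\ge0$ put
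\[
[A]_\kappa=\max_{0\le j\le n+1}\ \sup_{k>\kappa}|k^jA^{(j)}(k)| .
\]
We use three published results.
\begin{itemize}
\item[(F1)] (Mikhlin's theorem \cite{FS,Stein}.) We have $\|A\|_{M_p}\lesssim[A]_0$ and $\xi_j/|\xib|\in M_p$.
\item[(F2)] (Miyachi \cite{Miyachi}, Peral \cite{Peral}.) The symbols $e^{\pm ik}(1+k^2)^{-(n-1)/4}$ are multipliers of $\Ha$.
\item[(F3)] (Fefferman and Stein \cite{FS}.) Let $g_z$ be uniformly bounded symbols, continuous in $z$ on $0\le\re z\le c$ and analytic inside. Suppose that $\|g_z(D)\|_{\Ha\to L^1}$ grows at most polynomially on $\re z=c$. Then $g_{c(2/p-1)}\in M_p$ for $1<p<2$, with a norm controlled by these bounds.
\end{itemize}

A jump of the weight at $r=R$ produces a wave $e^{\pm ikR}$ in the symbol. The following lemma bounds superpositions of such waves over all scales, down to the critical decay rate
\[
\beta_p=(n-1)\,|1/p-1/2| .
\]
Its proof is in Appendix \ref{app:waves}.

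\begin{lemma}\label{lem:waves}
Let $1\le p\le\infty$, $\beta>0$ and $\beta\ge\beta_p$. Let $R_t>0$, $\tau_t\in[-2R_t,2R_t]$ and $A_t\in C^\infty(0,\infty)$ depend measurably on a point $t$ of a space with a $\sigma$-finite measure $\Pi$. Suppose that $A_t(k)=0$ for $k\le4/R_t$, and that
\begin{equation}\label{eq:hyp}
\int_{\{R_t\ge1/\kappa\}}[A_t]_\kappa\,d\Pi(t)\le B\qquad\text{for all }\kappa>0 .
\end{equation}
Then $g(k)=\int e^{i\tau_tk}(kR_t)^{-\beta}A_t(k)\,d\Pi(t)$ satisfies $\|g\|_{M_p}\le C(n,p,\beta)B$.
\end{lemma}

\section{Sign and size of the equivalence kernel}\label{sec:kernel}

In this section we find conditions under which $\Lw$ is an unweighted Laplacian with a nonnegative kernel. We then apply them to tempered fractional weights.

\subsection{A convolution formula}
The integrand in \eqref{eq:gameq} changes sign. The following theorem removes this cancellation by adding two dimensions.

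\begin{theorem}[Positivity of the equivalence kernel]\label{thm:kernel}
Let $\omega$ be a radial weight such that $w(r)=r^n\omega(r)$ is nonincreasing, and let $\nu=-dw$. On $\R^{n+2}$, let $W(Z)=\omega(|Z|)/|Z|$, and let $U$ be the positive measure given by
\[
\int\phi\,dU=\int_0^\infty\!\!\int_{S^{n+1}}\phi(R\Theta)\,d\Theta\,R\,d\nu(R).
\]
(If $w$ is $C^1$, then $U$ has density $-w'(|Z|)|Z|^{-n}$.) Then the limit \eqref{eq:gameq} exists in $L^1_{\rm loc}(\R^n\setminus\{0\})$, and almost everywhere
\begin{equation}\label{eq:conv}
\gameq(\xb)=\frac1{2\pi}(W*U)(X)\ge0,\qquad X\in\R^{n+2},\quad|X|=|\xb| .
\end{equation}
Moreover $\gameq$ is a L\'evy kernel, its unweighted Laplacian equals $\Lw$ on Schwartz functions, and for all $u\in L^2(\R^n)$
\begin{equation}\label{eq:energy}
\int|\Gw u|^2d\xb=\iint|u(\yb)-u(\xb)|^2\gameq(\yb-\xb)\,d\yb\,d\xb\ \in[0,\infty].
\end{equation}
\end{theorem}

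\begin{proof}
Admissibility forces $w(\infty)=0$, so $w(r)=\nu((r,\infty))$ a.e. Define a radial function $\gamma$ on $\R^n$ by the right-hand side of \eqref{eq:conv}, and define $\psi$ by \eqref{eq:psi}. We first show that $\psi=m^2$.

Suppose that $w$ has bounded support. Then $W$ and $U$ have finite mass, since $\int R\,d\nu=\int w\,dr<\infty$. By \eqref{eq:m}, $\widehat W(k)=2\pi m(k)/k$. Also $m(k)=\int\!\int_0^{kR}\Phi(t)\,t^{-1}dt\,d\nu(R)$, so \eqref{eq:Phi} gives
\[
m'(k)=\frac1k\int\Phi(kR)\,d\nu(R)=\frac1{2\pi}\widehat U(k).
\]
Since $\int_0^\infty\gamma(r)r^{n+1}dr<\infty$, we may differentiate $\psi(k)=2\int_0^\infty(\sigma_n(0)-\sigma_n(kr))\gamma(r)r^{n-1}dr$ under the integral. By \eqref{eq:Phi} again,
\[
\psi'(k)=\frac k\pi\int_0^\infty\sigma_{n+2}(kr)\gamma(r)r^{n+1}dr=\frac{k}{2\pi^2}\widehat W(k)\widehat U(k)=2m(k)m'(k).
\]
As $\psi(0)=m(0)=0$, we obtain $\psi=m^2$. For general $w$, restrict $\nu$ to $(0,j]$ and let $j\to\infty$. The corresponding $W$, $U$ and $\psi$ converge monotonically, and $m$ converges by dominated convergence. Hence $\psi=m^2$ in all cases.

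Integrating this identity over $|\xib|\le1$ shows that $\gamma$ is a L\'evy kernel. Thus $\mcL=\Lw$, and Plancherel's theorem gives \eqref{eq:energy} with $\gamma$ in place of $\gameq$.

It remains to identify the limit \eqref{eq:gameq}. Denote the integral there by $2\gamma_\varepsilon$, and let $\mb_\varepsilon$ be the symbol associated with $\etab_\varepsilon$. Then $2\hat\gamma_\varepsilon=-|\mb_\varepsilon|^2\to-\psi$ pointwise, and $|\mb_\varepsilon|\lesssim1+|\xib|$. So $\gamma_\varepsilon\to\gamma$ as distributions on $\R^n\setminus\{0\}$. For $\varepsilon<\rho$ and $|\xb|>2\rho$, the oddness of $\etab$ gives
\begin{equation}\label{eq:pv}
\gamma_\varepsilon(\xb)=\gamma_\rho(\xb)+\int_{\varepsilon<|\zb|\le\rho}\etab(\zb)\cdot\big(\etab_\rho(\xb-\zb)-\etab_\rho(\xb)\big)\,d\zb .
\end{equation}
Because $\omega$ is nonincreasing, the integrable function $\etab_\rho$ has bounded variation, and $\|\etab_\rho(\cdot-\zb)-\etab_\rho\|_1\le C_\rho|\zb|$. Therefore \eqref{eq:pv} converges in $L^1(\{|\xb|>2\rho\})$.
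\end{proof}

\subsection{A necessary condition}
If $w$ is nonincreasing, so is its mean $\Lambda$. The next theorem shows that the latter property is necessary, up to a dimensional constant.

\begin{theorem}\label{thm:converse}
Let $\omega$ be a radial weight such that $\Lw=\mcL$ on Schwartz functions for some L\'evy kernel $\gamma$. Then $\Lambda(R)\le C_n\Lambda(r)$ whenever $0<r<R$.
\end{theorem}

\begin{proof}
We may assume that $\omega$ is not zero a.e. Then $m\not\equiv0$ by \eqref{eq:gauss}, so $\gamma$ is not zero a.e. Hence $|m(k)|=\|e^{ikz_1}-1\|_{L^2(\gamma\,d\zb)}>0$ for $k>0$. By continuity and \eqref{eq:gauss}, $m>0$.

The triangle inequality gives $m(k+l)\le m(k)+m(l)$ and $m(k)\le m(k+l)+m(l)$. Let $m^*(K)=\max_{[0,K]}m$. Iterating the first inequality, and averaging the second over $l\in[K,2K]$, we find
\[
m(k)\le(1+k/K)\,m^*(K),\qquad m^*(K)\le\frac2K\int_K^{3K}m(k)\,dk .
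\]
So the three quantities in \eqref{eq:gauss} are comparable to $m^*(1/\rho)$, with constants depending only on $n$. The second of them shows that $\Lambda(\rho)\lesssim m^*(1/\rho)$.

In particular $\Lambda(t\rho)\lesssim m^*(1/\rho)$ for $t\ge1$. Thus, for a large $T=T(n)$, the range $t>T$ contributes at most half of the last integral in \eqref{eq:gauss}. For $t\le T$ we have $t\Lambda(t\rho)\le T\Lambda(T\rho)$. It follows that $\Lambda(T\rho)\gtrsim m^*(1/\rho)\ge m^*(1/(T\rho))$. Hence $\Lambda(r)\asymp m^*(1/r)$, which is nonincreasing in $r$.
\end{proof}

\begin{remark}\label{rem:sign}
The exponent $n$ in Theorem \ref{thm:kernel} cannot be lowered: for $b<n$, the weight $r^{-b}\one_{(0,1)}$ has $\Lambda(r)\to0$ as $r\to0$. The behavior of the weight near zero does not decide the sign either. For large $M$, the profile $w=r^{-s}+M\one_{(1,2)}$ violates the conclusion of Theorem \ref{thm:converse}, although it is fractional on $(0,1)$.
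\end{remark}

\subsection{The tempered fractional kernel}
Let $0<s<1$, $\lambda>0$ and $\omega(r)=r^{-n-s}e^{-\lambda r}$. Following Ref.~\cite{DGOK}, write $2\gameq(\xb)=F(n,s,\lambda,|\xb|)\,|\xb|^{-n-2s}$. Conjecture 4.1 of that paper asserts that $F(n,s,\lambda,r)\asymp e^{-\lambda r}$. The following theorem proves the lower bound and disproves the upper bound, for every $n$ and $s$.

\begin{theorem}[The tempered kernel]\label{thm:tempered}
For all $r>0$, with constants depending only on $n$ and $s$,
\[
F(n,s,\lambda,r)\asymp(1+\lambda r)^s\,e^{-\lambda r}.
\]
\end{theorem}

\begin{proof}
Here $\omega$ is smooth, so \eqref{eq:pv} converges locally uniformly and $F$ is continuous in $r$. Put $\tau=\lambda r$ and $q=n+1+s$. Let $E\in\R^{n+2}$ be a unit vector and $d(Z)=|Z|+|E-Z|\ge1$. We have $W=|Z|^{-q}e^{-\lambda|Z|}$ and $U=(s+\lambda|Z|)W$. Rescaling \eqref{eq:conv} and using the symmetry $Z\mapsto E-Z$, we get
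\[
F=\frac1\pi\int_{\{|Z|\le|E-Z|\}}\frac{(2s+\tau d)\,e^{-\tau d}}{|Z|^q\,|E-Z|^q}\,dZ .
\]
Since $q<n+2<2q$, the right-hand side is bounded and continuous in $\tau$. So the formula holds for all $r$, and the upper bound holds for $\tau\le1$.

On the ball $|Z|\le1/(2+2\tau)$ we have $\tau d\le\tau+1$. Integrating over this ball only gives $F\gtrsim(1+\tau)e^{-\tau}(1+\tau)^{s-1}$, which is the lower bound.

Now let $\tau\ge1$. On the domain of integration $|E-Z|\ge\frac12$. Moreover $d-1\ge|Z|-Z\cdot E$ and $(2s+\tau d)e^{-\tau d}\lesssim\tau e^{-\tau}e^{-\tau(d-1)/2}$. In polar coordinates,
\[
F\lesssim\tau e^{-\tau}\int_{S^{n+1}}\int_0^\infty\rho^{-s}e^{-\tau\rho(1-\Theta\cdot E)/2}\,d\rho\,d\Theta
=C\tau^se^{-\tau}\int_{S^{n+1}}(1-\Theta\cdot E)^{s-1}d\Theta .
\]
The last integral is finite because $2(1-s)<n+1$.
\end{proof}

\section{Well-posedness for general kernels}\label{sec:general}

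We now drop all assumptions on $\etab$ other than admissibility. We first show that only high frequencies matter, and then characterize well-posedness.

\subsection{Reduction to high frequencies}
Let $L^p_K$ be the set of $u\in L^p(\R^n)$ with $\hat u$ supported in $\{|\xib|\ge K\}$. Define
\[
\hc_p=\lim_{K\to\infty}\ \inf\{\|\Gw u\|_p:\ u\in L^p_K,\ \|u\|_p=1\}\in[0,\infty],
\]
where $\|\Gw u\|_p=\infty$ if $\Gw u\notin L^p$. This number does not depend on $\Omega$. Part (iii) of the next lemma, and the product rule in its proof, have counterparts for radial weights in \cite[Section 3]{BMS}.

\begin{lemma}\label{lem:high}
Let $\etab$ be admissible and $1\le p\le\infty$.
\begin{itemize}
\item[(i)] $(P_p)$ implies $\liminf_{|\xib|\to\infty}|\mb(\xib)|>0$, and $(C_p)$ implies $|\mb(\xib)|\to\infty$.
\item[(ii)] $\hc_p=\infty\ \Longrightarrow\ (C_p)\ \Longrightarrow\ (P_p)\ \Longleftrightarrow\ \hc_p>0$.
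\item[(iii)] Adding an odd integrable function to $\etab$ does not affect $\hc_p$, $(P_p)$ or $(C_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u\in L^p_{3K}$, then $\phi_K*u=0$. Hence, for every $h\in L^1$,
\begin{equation}\label{eq:RL}
\|h*u\|_p\le\|h-\phi_K*h\|_1\|u\|_p,\qquad\text{and}\qquad\|h-\phi_K*h\|_1\to0\ \text{ as }K\to\infty .
\end{equation}
Fix $\zeta\in C_c^\infty(\Omega)$ with $\|\zeta\|_p=1$, and let $\qb_\xb(\zb)=(\zeta(\xb+\zb)-\zeta(\xb))\etab(\zb)$. The product rule
\begin{equation}\label{eq:product}
\Gw(\zeta u)(\xb)=\zeta(\xb)\,\Gw u(\xb)+\int\qb_\xb(\zb)\,u(\xb+\zb)\,d\zb
\end{equation}
is immediate for bounded Lipschitz $u$, and extends to $u\in L^p$ by mollification. Its last term is in $L^p$, since $|\qb_\xb(\zb)|\lesssim\min\{1,|\zb|\}|\etab(\zb)|$.

By dominated convergence, the map $\xb\mapsto\qb_\xb\in L^1$ is continuous and vanishes at infinity, so its range is relatively compact. Also $\int\|\qb_\xb\|_1d\xb<\infty$. Consequently
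\begin{equation}\label{eq:small}
\|\qb_\xb-\phi_K*\qb_\xb\|_1\to0\quad(K\to\infty),\qquad \hat\qb_\xb(\xib)\to0\quad(|\xib|\to\infty)
\end{equation}
uniformly in $\xb$ and in $L^1(d\xb)$, and therefore in $L^p(d\xb)$.

(i) The functions $u_\xib=\zeta e^{i\xib\cdot\xb}$ have norm one and tend to zero as distributions. By \eqref{eq:product} and \eqref{eq:small}, $\|\Gw u_\xib\|_p=|\mb(\xib)|+o(1)$. Both claims follow.

(ii) Assume $(P_p)$, and let $u\in L^p_{3K}$ with $\Gw u\in L^p$. Apply $(P_p)$ to $\zeta\,u(\cdot+\yb)$ and take the $L^p$ norm in $\yb$. By \eqref{eq:product} and \eqref{eq:RL},
\[
\|u\|_p\le C\|\Gw u\|_p+C\,\big\|\,\|\qb_\xb-\phi_K*\qb_\xb\|_1\big\|_{L^p(d\xb)}\|u\|_p .
\]
By \eqref{eq:small} the last term can be absorbed for large $K$. Thus $\hc_p>0$.

Next assume $\hc_p>0$. Since $u-\phi_K*u\in L^p_K$, for large $K$ we have
\[
\|u-\phi_K*u\|_p\le\varepsilon_K(1+\|\phi_1\|_1)\|\Gw u\|_p,\qquad\text{where }\varepsilon_K\to1/\hc_p .
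\]
The map $u\mapsto\phi_K*u$ is compact from $L^p(\Omega)$ to $L^p(\R^n)$, by the Arzel\`a--Ascoli theorem and the decay of $\phi_K$. If $\hc_p=\infty$, the embedding is a norm limit of compact maps, so $(C_p)$ holds.

Finally, assume either $\hc_p>0$ or $(C_p)$. In both cases $\mb\not\equiv0$. If $(P_p)$ fails, there are $u_j\in V^p(\Omega)$ with $\|u_j\|_p=1$ and $\|\Gw u_j\|_p\to0$. By the previous paragraph or by $(C_p)$, a subsequence converges in $L^p$. Its limit $u$ is nonzero, has compact support, and satisfies $\mb\hat u=0$. Then the analytic function $\hat u$ vanishes on an open set, which is a contradiction.

(iii) The change in $\Gw$ is a convolution with an integrable function. It leaves $V^p(\Omega)$ unchanged up to an equivalent norm, and it leaves $\hc_p$ unchanged by \eqref{eq:RL}.
\end{proof}

\subsection{A necessary and sufficient condition}
The following theorem answers the question of Ref.~\cite{DGOK} for all admissible kernels.

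\begin{theorem}[Characterization of well-posedness]\label{thm:L2}
For an admissible kernel $\etab$, the following are equivalent:
\begin{itemize}
\item[(a)] problem \eqref{eq:weak} is well-posed;
\item[(b)] problem \eqref{eq:weak} has a solution for every $f\in L^2(\Omega)$;
\item[(c)] $(P_2)$ holds;
\item[(d)] $\liminf_{|\xib|\to\infty}|\mb(\xib)|>0$.
\end{itemize}
Moreover, $(C_2)$ holds if and only if $|\mb(\xib)|\to\infty$ as $|\xib|\to\infty$.
\end{theorem}

\begin{proof}
By Plancherel's theorem, $\hc_2=\liminf|\mb|$. Lemma \ref{lem:high} then gives the equivalence of (c) and (d), and the last statement. The Lax--Milgram theorem shows that (c) implies (a), and (a) implies (b). Assume (b). For each $f$, the integrals $\int fv$ are bounded on the set $\{v\in V^2(\Omega):\|\Gw v\|_2\le1\}$. By the uniform boundedness principle this set is bounded in $L^2$, which is (c).
\end{proof}

\begin{remark}
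Zeros of $\mb$ in a bounded set are harmless. If $\Lw=\mcL$ for a nonzero L\'evy kernel $\gamma$, then \eqref{eq:psi} and the Riemann--Lebesgue lemma give $\liminf|\mb|^2\ge2\int\gamma>0$. So Theorem \ref{thm:L2} contains \cite[Theorem 5.3]{DGOK} for admissible kernels. The sign condition is not necessary, as the second example in Remark \ref{rem:sign} and Lemma \ref{lem:high}(iii) show.
\end{remark}

\section{Sharp conditions for radial weights}\label{sec:radial}

Condition (d) above involves an oscillatory integral. In this section we replace it by a condition on the size of the weight, extend it to every $p$, and determine how much monotonicity this requires.

Let $\mcW_b$ be the class of radial weights such that $r^b\omega(r)$ is nonincreasing on some interval $(0,r_0)$. These classes grow as $b$ decreases. Set
\[
b_p=(n-1)\max\Big\{\frac1p,\,1-\frac1p\Big\}=\frac{n-1}2+\beta_p .
\]

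\begin{theorem}[Poincar\'e inequality and compactness]\label{thm:main}
Let $1\le p\le\infty$ and $\omega\in\mcW_b$, where $b\ge b_p$ and $b>0$. Let $\Lambda$ be given by \eqref{eq:Lambda}.
\begin{itemize}
\item[(a)] If $1<p<\infty$, then
\[
(P_p)\iff\liminf_{r\to0}\Lambda(r)>0,\qquad\quad(C_p)\iff\lim_{r\to0}\Lambda(r)=\infty .
\]
\item[(b)] If $p=1$ or $p=\infty$, then
\[
(P_p)\iff(C_p)\iff\int_0^1\frac{dr}{r\Lambda(r)}<\infty .
\]
\end{itemize}
In particular, if $b\ge\frac{n-1}2$ and $b>0$, problem \eqref{eq:weak} is well-posed if and only if $\liminf_{r\to0}\Lambda(r)>0$.
\end{theorem}

The next theorem, proved in Appendix \ref{app:sharp}, shows that the range of $b$ is exact for every $n$ and $p$.

\begin{theorem}[Optimality of the range]\label{thm:sharp}
Let $1\le p\le\infty$, and suppose that $b<b_p$ or $b\le0$. Then there are $s>0$ and a nonincreasing $\omega\in\mcW_b$ such that $\Lambda(r)\ge r^{-s}$ for small $r$, but $(P_p)$ and $(C_p)$ fail. If $n\ge2$, one can also have $\omega(r)\ge r^{-n-s}$ for all $r$.
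\end{theorem}

The rest of this section proves Theorem \ref{thm:main}.

\subsection{The size of the symbol}
Lowering $b$ if necessary, we assume $b<n$ and use the notation of Lemma \ref{lem:bessel}. Then $\beta\ge\beta_p$, and $\beta>0$ if $p\ne2$. By Lemma \ref{lem:high}(iii) we may set $\omega=0$ on $[r_0,\infty)$. If $\omega$ then vanishes identically, all the conditions in the theorem fail.

Otherwise $r^b\omega(r)=\mu((r,\infty))$ a.e., where $\mu$ is a nonzero positive measure on $(0,r_0]$ with $\int R^{a+1}d\mu<\infty$. By \eqref{eq:m} and Fubini's theorem,
\[
m(k)=k^{-a}\int\Psi(kR)\,d\mu(R),\qquad
\Lambda(1/k)=\frac{k^{-a}}{a+1}\int\min\{kR,1\}^{a+1}d\mu(R).
\]
We introduce a smooth model of the symbol,
\[
\bar m(k)=k^{-a}N(k),\qquad N(k)=\int\Big(\frac{kR}{1+kR}\Big)^{a+1}d\mu(R).
\]
Lemma \ref{lem:bessel}(i) gives
\begin{equation}\label{eq:size}
m(k)\asymp\bar m(k)\asymp\Lambda(1/k)\qquad\text{for all }k>0 .
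\end{equation}
The function $N$ is increasing. With $M(r)=\mu([r,\infty))$, it satisfies
\begin{equation}\label{eq:N}
|k^jN^{(j)}(k)|\le C_jN(k),\qquad N(k)\gtrsim M(1/k).
\end{equation}
By \eqref{eq:size}, Theorem \ref{thm:L2} proves the case $p=2$, and Lemma \ref{lem:high}(i) proves that the conditions in (a) are necessary. From now on $p\ne2$.

\subsection{Inversion of the symbol}
The ratio $m/\bar m$ need not satisfy Mikhlin's condition. We split it into a part that does and an oscillating part. When $b=b_p$, Lemma \ref{lem:waves} bounds the oscillating part but does not make it small. It does make its square small, and this is enough for a Neumann series.

\begin{lemma}\label{lem:inverse}
The function $\bar m/m$ belongs to $M_p$.
\end{lemma}

\begin{proof}
For $L\ge4$ define
\[
\Psi^L(t)=(1-\chi(t/L))(\Psi(t)-\Psi_\infty),\qquad
g(k)=\frac1{N(k)}\int\Psi^L(kR)\,d\mu(R),\qquad h=\frac m{\bar m}-g .
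\]
Implicit constants in this proof do not depend on $L$. By Lemma \ref{lem:bessel}(ii),
\[
\Psi^L(t)=\sum_\pm e^{\pm it}t^{-\beta}S_\pm(t),\qquad S_\pm(t)=0\ \text{ for }t\le L,\qquad[S_\pm]_0\lesssim1 .
\]
By \eqref{eq:N}, $|g|\lesssim L^{-\beta}$. So by \eqref{eq:size} there is $c_*>0$ such that $h\ge c_*$ and $|g|\le c_*/2$ for all large $L$.

The function $\Psi-\Psi^L$ is $t^{a+1}$ times a smooth function on $[0,\infty)$, and it is constant for $t\ge2L$. Hence $|t^j(\Psi-\Psi^L)^{(j)}(t)|\le C_{L,j}\min\{t,1\}^{a+1}$, and \eqref{eq:N} gives $[h]_0<\infty$. By the chain rule and (F1),
\begin{equation}\label{eq:hpowers}
\|h^{-j}\|_{M_p}\le C_L\,j^{n+1}c_*^{-j},\qquad j\ge1 .
\end{equation}

Apply Lemma \ref{lem:waves} with $\Pi=\mu$, $\tau=\pm R$ and $A_R(k)=S_\pm(kR)/N(k)$. By \eqref{eq:N}, $[A_R]_\kappa\lesssim1/N(\kappa)$, and \eqref{eq:hyp} holds with $B\lesssim1$. Thus $g\in M_p$.

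Now write $g^2$ as a double integral in $(R,R')$. By symmetry we may restrict it to $R'\le R$, counting the points off the diagonal twice. We obtain four terms of the form in Lemma \ref{lem:waves}, with radius $R$, with $\tau=\pm R\pm R'$, and with
\[
A_{R,R'}(k)=\frac{S_\pm(kR)\,S_\pm(kR')\,(kR')^{-\beta}}{N(k)^2}.
\]
This amplitude vanishes for $k\le L/R'$. By \eqref{eq:N},
\[
[A_{R,R'}]_\kappa\lesssim\frac{L^{-\beta}}{N(\max\{\kappa,1/R'\})^2}\lesssim\frac{L^{-\beta}}{\max\{M_0,M(R')\}^2},\qquad M_0=M(1/\kappa).
\]
If $M_0=0$, the integral in \eqref{eq:hyp} vanishes. Otherwise, since $\mu\{R':M(R')\le y\}\le y$,
\[
\int\frac{d\mu(R')}{\max\{M_0,M(R')\}^2}=\int_{M_0}^\infty\frac{2\,\mu\{M\le y\}}{y^3}\,dy\le\frac2{M_0}.
\]
Integration over $R\ge1/\kappa$ multiplies this by $M_0$. So \eqref{eq:hyp} holds with $B\lesssim L^{-\beta}$, and $\|g^2\|_{M_p}\lesssim L^{-\beta}$.

Fix $L$ so large that $\|g^2\|_{M_p}\le c_*^2/4$. Then $\|g^j\|_{M_p}\le C(c_*/2)^j$ for all $j$. By \eqref{eq:hpowers}, the series $\sum_{j\ge0}(-g)^jh^{-j-1}$ converges in $M_p$. Its pointwise sum is $1/(h+g)=\bar m/m$.
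\end{proof}

\subsection{Sufficiency}
For $K=2^l$ consider the vector symbol
\[
\mathbf T_K(\xib)=-i\,\frac{\xib}{|\xib|}\;\frac{1-\chi(k/K)}{\bar m(k)}\;\frac{\bar m(k)}{m(k)},\qquad k=|\xib| .
\]
It satisfies $\mathbf T_K\cdot i\mb=1-\hat\phi_K$. If $1<p<\infty$, then (F1), \eqref{eq:size}, \eqref{eq:N} and Lemma \ref{lem:inverse} give
\begin{equation}\label{eq:Tp}
\|\mathbf T_K\|_{M_p}\lesssim\sup_{r\le1/K}\frac1{\Lambda(r)} .
\end{equation}
If $p=1$ or $p=\infty$, write $1-\chi(k/K)=\sum_{j>l}\varphi_j(k)$. The inverse Fourier transform of $\varphi_j\,\xib/(|\xib|\bar m)$ has $\Ha$ norm at most $C/\Lambda(2^{-j})$. By Lemma \ref{lem:inverse}, $\mathbf T_K$ is the Fourier transform of a kernel $\mathbf t_K$ with
\begin{equation}\label{eq:T1}
\|\mathbf t_K\|_1\lesssim\sum_{j>l}\frac1{\Lambda(2^{-j})}\lesssim\int_0^{1/K}\frac{dr}{r\Lambda(r)},
\end{equation}
provided that the last integral is finite.

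Suppose that the right-hand side of \eqref{eq:Tp}, respectively \eqref{eq:T1}, is finite. Let $u\in L^p_{3K}$ with $\Gw u\in L^p$. For every Schwartz function $\phi$,
\[
\phi*\big(\mathbf T_K(D)\cdot\Gw u\big)=\mathbf T_K(D)\cdot\big((\Gw\phi)*u\big)=\phi*(u-\phi_K*u)=\phi*u .
\]
Hence $u=\mathbf T_K(D)\cdot\Gw u$. In case (a) this gives $\hc_p\gtrsim\liminf_{r\to0}\Lambda(r)$. In case (b) it gives $\hc_p=\infty$ when the integral converges. By Lemma \ref{lem:high}(ii), part (a) is proved, and in part (b) the integral condition implies $(C_p)$, which implies $(P_p)$.

\subsection{Necessity for $p=1$ and $p=\infty$}
Assume $(P_p)$. By Lemma \ref{lem:high}(ii) there is $K$ such that $\|u\|_p\lesssim\|\Gw u\|_p$ on $L^p_K$. For $K'>2K$ let $\vartheta(k)=\chi(k/K')-\chi(k/K)$. This function is nonnegative, equals one on $[2K,K']$ and has total variation $2$. By \eqref{eq:size}, it suffices to bound
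\[
I=\int_0^\infty\frac{\vartheta(k)}{k\,m(k)}\,dk
\]
independently of $K'$. We use the identity $\Gw e^{ikx_1}=im(k)e^{ikx_1}\eb_1$ and the boundedness of $\mathrm{Si}(t)=\int_0^t y^{-1}\sin y\,dy$.

For $p=\infty$ take
\[
u(\xb)=\int_0^\infty\frac{\vartheta(k)\cos(kx_1)}{k\,m(k)}\,dk\in L^\infty_K,\qquad
\Gw u(\xb)=-\eb_1\int_0^\infty\vartheta(k)\frac{\sin(kx_1)}k\,dk .
\]
An integration by parts gives $\|\Gw u\|_\infty\le2\|\mathrm{Si}\|_\infty$. Hence $I=u(0)\lesssim1$.

For $p=1$ take the Schwartz function $v(t)=\int_0^\infty\vartheta(k)m(k)^{-1}\sin(kt)\,dk$. Then
\[
\Gw[v(x_1)]=\eb_1\int_0^\infty\vartheta(k)\cos(kx_1)\,dk,
\]
whose norm in $L^1(dx_1)$ is bounded independently of $K'$. If $n=1$, this gives $\|v\|_{L^1(\R)}\lesssim1$. If $n\ge2$, fix $\zeta\in C_c^\infty(\R^{n-1})$ with $\|\zeta\|_1=1$, and use the functions $v(x_1)\,\varepsilon^{n-1}\zeta(\varepsilon\xb')\in L^1_K$. The last term in the product rule \eqref{eq:product} has $L^1$ norm at most
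\[
\|v\|_{L^1(\R)}\int\|\zeta(\cdot+\varepsilon\zb')-\zeta\|_1\,|\etab(\zb)|\,d\zb,
\]
which tends to zero with $\varepsilon$. So $\|v\|_{L^1(\R)}\lesssim1$ again. By Fourier inversion, $\vartheta(k)/m(k)=\pi^{-1}\int_\R v(t)\sin(kt)\,dt$. Therefore $I=\pi^{-1}\int_\R v(t)\,\mathrm{Si}(2K't)\,dt\lesssim1$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Comparison with other results on nonlocal gradients}\label{sec:comparison}

The kernel $\rho$ of Ref.~\cite{BMS} equals $r\omega(r)$. Hypothesis (H1) of that paper implies $\omega\in\mcW_{n-1}$, and hypothesis (H2) implies $\omega\in\mcW_b$ for some $b>n-1$. Since $b_p\le n-1$, Theorem \ref{thm:main} contains the Poincar\'e and compactness theorems of Ref.~\cite{BMS} quoted in the introduction. The one exception is $n=1$, $p=2$ under (H1) alone, where we have only the criterion of Theorem \ref{thm:L2}.

Two examples show what is gained. First, let $\omega(r)=r^{-n}\log^\alpha(1/r)$ near zero. For $1<p<\infty$, $(P_p)$ holds exactly when $\alpha\ge0$, and $(C_p)$ exactly when $\alpha>0$. For $p=1,\infty$, both hold exactly when $\alpha>1$. Second, let
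\begin{equation}\label{eq:steps}
\omega(r)=r^{1-n}\sum_{j\ge0}R_j^{-7/5}\,\one_{(0,R_j)}(r),\qquad R_j=2^{-2^j}.
\end{equation}
This weight is admissible because $\sum R_j^{3/5}<\infty$. For $R_{j+1}\le r\le R_j$,
\begin{equation}\label{eq:stepsLambda}
\Lambda(r)\ge\tfrac12\big(R_j^{-7/5}r+R_{j+1}^{3/5}\,r^{-1}\big)\ge R_j^{-1/10}\ge r^{-1/20}.
\end{equation}
So $(C_p)$ holds for every $p$ when $n\ge2$. Yet $w(R_{j+1})\lesssim R_j^{3/5}\to0$, so the pointwise condition $\liminf r^n\omega(r)>0$ is not necessary.

Ref.~\cite{BGR} states maximum principles for $\Lw$ assuming only that $\omega$ is a radial weight with $r\omega(r)$ bounded below near zero. We do not use those results. By Remark \ref{rem:sign}, that assumption alone does not make $\Lw$ an unweighted Laplacian with a nonnegative kernel.

Two questions remain open here. We do not treat kernels that are not translation invariant, which the formal framework of Ref.~\cite{DGOK} allows. Also, our conditions for $\gameq\ge0$ do not match exactly: Theorem \ref{thm:kernel} assumes that $w$ is monotone, while Theorem \ref{thm:converse} shows only that its mean must be monotone up to a constant.

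\appendix

\section{Proof of Lemma \ref{lem:bessel}}\label{app:bessel}

Let $y(u)=\sqrt u\,J_{n/2}(u)$. By \eqref{eq:Phi}, $\Psi(t)=(2\pi)^{n/2}\int_0^tu^{-\beta}y(u)\,du$.

(i) The function $y$ solves $y''+Qy=0$ with $Q(u)=1-(n^2-1)/(4u^2)$. Let $0=z_0<z_1<\dots$ be its zeros. Fix $j\ge1$, and set $y_\pm(t)=|y(z_j\pm t)|$ for $0<t<\ell:=\min\{z_{j+1}-z_j,\,z_j-z_{j-1}\}$. These two functions have the same initial data, and
\[
(y_+'y_--y_+y_-')'=\big(Q(z_j-t)-Q(z_j+t)\big)\,y_+y_-\le0,
\]
with strict inequality if $n\ge2$. So $y_+/y_-$ starts at one and is nonincreasing. Thus $y_+\le y_-$, strictly if $n\ge2$, and this forces $\ell=z_{j+1}-z_j$.

We have $\beta\ge0$, and $\beta=b>0$ if $n=1$. Hence the areas $I_j=\int_{z_{j-1}}^{z_j}u^{-\beta}|y|\,du$ decrease strictly. The signs of the arches alternate, so
\[
0<I_1-I_2\le(2\pi)^{-n/2}\Psi(t)\le I_1\qquad\text{for }t\ge z_1 .
\]
On $(0,z_1]$ the function $\Psi$ is positive, and $\Psi(t)\sim ct^{a+1}$ with $c>0$ as $t\to0$. This proves (i).

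(ii) By Hankel's expansion \cite[Chapter VII]{Watson}, $y(u)=\re(e^{iu}H(u))$, where $H(u)=\sqrt u\,e^{-iu}H^{(1)}_{n/2}(u)$ is holomorphic in $\re u>0$ and tends to a nonzero limit as $|u|\to\infty$ there. Define
\[
S(t)=-i(2\pi)^{n/2}\int_0^\infty(1+iv/t)^{-\beta}H(t+iv)\,e^{-v}dv .
\]
Then $t^{-\beta}e^{it}S(t)=-(2\pi)^{n/2}\int_t^{t+i\infty}u^{-\beta}e^{iu}H(u)\,du$, whose real part has the same derivative as $\Psi$. The function $S$ is holomorphic and bounded on $\{|t|>\frac12,\ |\arg t|<\frac\pi4\}$, so Cauchy's estimates bound its derivatives. By dominated convergence it has a nonzero limit as $t\to\infty$.\qed

\section{Proof of Lemma \ref{lem:waves}}\label{app:waves}

We may take $B=1$. For $\re z\ge0$, define $g_z$ as $g$ with $z$ in place of $\beta$. Only those $t$ with $R_t\ge1/k$ contribute to $g_z(k)$, so $|g_z|\le1$ by \eqref{eq:hyp}. This settles $p=2$. We claim that
\begin{equation}\label{eq:claim}
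\|g_z(D)\|_{\Ha\to L^1}\le C_z\qquad\text{for }\re z\ge\tfrac{n-1}2,
\end{equation}
where $C_z$ denotes a constant of the form $C(1+|z|)^{n+1}$.

The claim implies the lemma. Since $g_z(D)$ commutes with the Riesz transforms, \eqref{eq:claim} gives the cases $p=1,\infty$. For $1<p<2$, apply (F3) with $c=\beta/(2/p-1)\ge\frac{n-1}2$. The case $2<p<\infty$ follows by duality.

We first bound a single wave. Let $|\tau|\le2R$ and let $A(k)=0$ for $k\le1/R$. Write
\[
e^{i\tau k}(kR)^{-z}A=\Big[e^{i\tau k}(1+\tau^2k^2)^{-\frac{n-1}4}\Big]\Big[(1+\tau^2k^2)^{\frac{n-1}4}(kR)^{-z}A\Big].
\]
Applying (F2) to the first factor and (F1) to the second, we get
\begin{equation}\label{eq:single}
\|e^{i\tau k}(kR)^{-z}A\|_{M_1}\le C_z[A]_0 .
\end{equation}
Next, $\varphi_j$ is supported in $[2^{j-1},2^{j+1}]$, so $\varphi_jA_t=0$ unless $R_t\ge2^{1-j}$. Hence \eqref{eq:hyp} with $\kappa=2^{j-1}$ gives
\begin{equation}\label{eq:dyadic}
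\int[\varphi_jA_t]_0\,d\Pi(t)\lesssim1\qquad(j\in\mathbb Z).
\end{equation}

To prove \eqref{eq:claim}, it suffices to bound $\|g_z(D)\mathfrak a\|_1$ for atoms $\mathfrak a$. The hypotheses are invariant under dilations. So we may assume that $\mathfrak a$ is supported in the unit ball, has mean zero and satisfies $|\mathfrak a|\le1$. Split
\[
g_z=\chi g_z+(1-\chi)g_z^++(1-\chi)g_z^-,
\]
where $g_z^+$ and $g_z^-$ are the integrals over $\{R_t\ge1\}$ and $\{R_t<1\}$.

\emph{Low frequencies.} We have $\chi g_z=\sum_{j\le0}\varphi_jg_z$, and $\|\varphi_jg_z\|_{M_1}\le C_z$ by \eqref{eq:single} and \eqref{eq:dyadic}. In the $j$th term we may replace $\mathfrak a$ by $(\varphi_{j-1}+\varphi_j+\varphi_{j+1})(D)\mathfrak a$. This function has $\Ha$ norm $O(2^j)$, because $\mathfrak a$ has mean zero. The sum over $j\le0$ is at most $C_z$.

\emph{High frequencies, large radii.} Since $[(1-\chi)A_t]_0\lesssim[A_t]_1$, estimate \eqref{eq:single} and hypothesis \eqref{eq:hyp} with $\kappa=1$ give $\|(1-\chi)g_z^+\|_{M_1}\le C_z$.

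\emph{High frequencies, small radii.} The symbol $(1-\chi)g_z^-$ is bounded by one. So its contribution on $\{|\xb|\le5\}$ is bounded, by Plancherel's theorem and the Cauchy--Schwarz inequality. Its kernel is
\[
(2\pi)^{-n}\sum_{j\ge1}\int_{\{R_t<1\}}\int_{\R^n}e^{i(\yb\cdot\xib+\tau_t|\xib|)}(|\xib|R_t)^{-z}(\varphi_jA_t)(|\xib|)\,d\xib\,d\Pi(t).
\]
Here $|\tau_t|\le2$, so for $|\yb|\ge4$ the gradient of the phase has length at least $|\yb|/2$. Rescale $\xib$ by $2^j$ and integrate by parts $n+1$ times. This bounds the inner integral by $C_z2^{jn}(2^j|\yb|)^{-n-1}[\varphi_jA_t]_0$. By \eqref{eq:dyadic}, the kernel is at most $C_z|\yb|^{-n-1}$ for $|\yb|\ge4$. This controls the contribution on $\{|\xb|>5\}$ and proves \eqref{eq:claim}.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

By Lemma \ref{lem:high}(ii), it is enough to show that $(P_p)$ fails.

\emph{The case $n=1$.} Here $b\le0$. The weight \eqref{eq:steps} is nonincreasing, hence in $\mcW_b$, and it satisfies \eqref{eq:stepsLambda}. Its symbol is $m(k)=2k^{-1}\sum_iR_i^{-7/5}(1-\cos kR_i)$. At $k=2\pi/R_j$ the terms with $i\le j$ vanish, so
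\[
m(k)\le k\sum_{i>j}R_i^{3/5}\lesssim R_j^{1/5}\to0 .
\]
By Lemma \ref{lem:high}(i), $(P_p)$ fails.

\emph{Construction for $n\ge2$.} Here $b<b_p$. Increasing $b$ if necessary, we may assume that $b>0$, and that $b>\frac{n-1}2$ if $p\neq2$. In the notation of Lemma \ref{lem:bessel}, $1<a<n$ and $\beta<\beta_p$. Also $\beta<0$ if $p=2$, and $\beta>0$ otherwise. Choose
\[
\varepsilon=\frac1{2(n+1)},\qquad 0<s<\min\{\tfrac12,\ \varepsilon(\beta_p-\beta)\}.
\]
For a sequence $k_j\ge2^j$, $j\geq 1$, put $T_j=k_j^\varepsilon$, $R_j=T_j/k_j$ and
\[
\omega(r)=r^{-n-s}+\sum_{j\ge1}k_j^{a+s}\,r^{-b}\,\one_{(0,R_j)}(r).
\]
Since $k_j^{a+s}R_j^{a+1}\le k_j^{s-1/2}$, this is a radial weight. It is nonincreasing and belongs to $\mcW_b$. Its symbol is smooth on $(0,\infty)$ and equals
\[
m(k)=d_sk^s+\sum_jm_j(k),\qquad m_j(k)=k_j^{a+s}k^{-a}\Psi(kR_j),
\]
where $d_s>0$ by \eqref{eq:gauss}.

For fixed $i$, Lemma \ref{lem:bessel}(ii) gives $m_i(k)=o(1/k)$ as $k\to\infty$, because $a>1$ and $a+\beta=\frac{n+1}2>1$. Also $|m_j(k)|\lesssim k\,k_j^{s-1/2}$, because $|\Psi(t)|\lesssim t^{a+1}$. We can therefore choose the $k_j$ inductively, growing so fast that $\sum_{i\ne j}|m_i|\le1/k_j$ on $[k_j/2,2k_j]$ for every $j$. As $\varepsilon\beta<1$, it follows that, uniformly for $\frac12\le\rho\le2$,
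\begin{equation}\label{eq:expansion}
k_j^{-s}m(k_j\rho)=P(\rho)+T_j^{-\beta}\Big(\rho^{-a-\beta}\re\big(S_\infty e^{iT_j\rho}\big)+o(1)\Big),
\qquad P(\rho)=d_s\rho^s+\Psi_\infty\rho^{-a}.
\end{equation}

\emph{The case $p=2$.} Since $\beta<0$, the oscillating term in \eqref{eq:expansion} dominates. So $m$ has arbitrarily large zeros, and $(P_2)$ fails by Theorem \ref{thm:L2}.

\emph{The case $p\ne2$.} Now $\beta>0$, and $\Psi_\infty>0$ by Lemma \ref{lem:bessel}. Thus $P>0$, and $H_j(\rho)=\varphi(\rho)/m(k_j\rho)$ is smooth for large $j$.

Suppose that $(P_p)$ holds, so that $\hc_p>0$. For a Schwartz function $v$, let $u=H_j(D/k_j)v\in L^p_{k_j/2}$. Then $\Gw u$ is obtained from $v$ by the symbol $i\varphi(|\xib|/k_j)\xib/|\xib|$. Hence $\|u\|_p\lesssim\|\Gw u\|_p\lesssim\|v\|_p$ for large $j$. By dilation and duality,
\[
\|H_j(D)v\|_{\bar p}\lesssim\|v\|_{\bar p},\qquad\bar p=\max\{p,p'\},
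\]
where $p'$ is the conjugate exponent.

Take $\hat v_j(\xib)=e^{-iT_j|\xib|}\varphi(|\xib|)$. Then $\|v_j\|_2\lesssim1$. The dispersive estimate for the wave equation, a consequence of stationary phase \cite[Chapter VIII]{Stein}, gives $\|v_j\|_\infty\lesssim T_j^{-(n-1)/2}$. So $\|v_j\|_{\bar p}\lesssim T_j^{-\beta_p}$. By Bernstein's inequality, $|H_j(D)v_j(0)|\lesssim T_j^{-\beta_p}$, that is,
\begin{equation}\label{eq:upper}
\bigg|\int_0^\infty\frac{\varphi(\rho)^2\rho^{n-1}e^{-iT_j\rho}}{m(k_j\rho)}\,d\rho\bigg|\lesssim T_j^{-\beta_p}.
\end{equation}
On the other hand, \eqref{eq:expansion} gives
\[
\frac{k_j^s}{m(k_j\rho)}=\frac1{P(\rho)}-T_j^{-\beta}\bigg(\frac{\rho^{-a-\beta}}{2P(\rho)^2}\big(S_\infty e^{iT_j\rho}+\overline{S_\infty}\,e^{-iT_j\rho}\big)+o(1)\bigg).
\]
Insert this in \eqref{eq:upper}. The contributions of $1/P$ and of $\overline{S_\infty}e^{-iT_j\rho}$ decay faster than any power of $T_j$. The contribution of $S_\infty e^{iT_j\rho}$ is a fixed nonzero multiple of $k_j^{-s}T_j^{-\beta}$. Therefore $k_j^{\varepsilon(\beta_p-\beta)-s}\lesssim1$, which contradicts the choice of $s$.\qed

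\end{document}
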